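\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mitp}{\otimes_{\min}}
\newcommand{\mtp}{\otimes_{\max}}
\newcommand{\ctp}{\otimes_{\rm c}}
\newcommand{\etp}{\otimes_{\rm e}}
\newcommand{\eltp}{\otimes_{\rm el}}
\newcommand{\ertp}{\otimes_{\rm er}}
\newcommand{\mutp}{\otimes_{\mu}}

\begin{document}

\title[Injective tensor products and inductive limits]{Injective tensor products and inductive limits of operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


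\begin{abstract}
We determine when an injective operator system tensor product commutes with inductive limits whose connecting maps are arbitrary unital completely positive maps. We show that, for every injective functorial tensor product $\mu$, tensoring by an operator system $\cl T$ commutes with all inductive limits if and only if $\cl T$ is exact. This follows from a rigidity theorem: a functor $\cl S\mapsto \cl S\mutp\cl T$ that preserves both embeddings and inductive limits is the minimal tensor product. We deduce that the enveloping left tensor product commutes with all inductive limits precisely when $\cl T$ is exact and has the local lifting property, while the commuting and the enveloping right tensor products always do. We identify the inductive systems that commute with all injective tensor products as the locally split ones, and prove that every inductive system of exact operator systems is of this kind.
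\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s_intro}

Operator systems go back to the work of Arveson \cite{Arv} and of Choi and Effros \cite{CE}. Their tensor theory, due to Kavruk, Paulsen, Todorov and Tomforde \cite{KPTT1,KPTT2}, contains several natural tensor products between the minimal and the maximal one. Properties such as exactness, local liftability and nuclearity can be expressed as equalities between them.

Inductive limits of operator systems were used by Kirchberg \cite{Kir95} and developed systematically by Mawhinney and Todorov \cite{MT}. A basic question is whether, for a tensor product $\mu$, the canonical map
\begin{equation}\label{eq_beta}
\beta : \varinjlim\,(\cl S_k\mutp\cl T)\longrightarrow \big(\varinjlim \cl S_k\big)\mutp\cl T
\end{equation}
is a complete order isomorphism. For connecting maps that are complete order embeddings, particular tensor products were treated by Luthra and Kumar \cite{LK} and by Li \cite{Li}. Under the same assumption, the general intertwining theorem \cite[Theorem 4.33]{MT} gives a positive answer for every injective functorial $\mu$. For the maximal tensor product no assumption is needed \cite[Theorem 4.35]{MT}. The minimal tensor product is known not to commute with all inductive limits, even of C*-algebras (see, for example, \cite{LSW}). On the other hand, connecting maps that are not embeddings arise naturally, for instance when a separable nuclear operator system is written as an inductive limit of matrix algebras \cite{CGLS}.

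In this paper we find the exact range of validity of the intertwining theorem. We prove that, \emph{for every injective functorial tensor product $\mu$, the map (\ref{eq_beta}) is a complete order isomorphism for all inductive systems if and only if $\cl T$ is exact}. For $\mu=\min$ this is close to the definition of exactness. The point is that no other injective tensor product does better, even for a single $\cl T$. Our main result, Theorem \ref{th_main}, says more. Fix $\cl T$, and let $\cl S\mapsto\cl S\mutp\cl T$ be any functor that preserves complete order embeddings. \emph{It commutes with inductive limits if and only if it is the minimal tensor product and $\cl T$ is exact.} It suffices to test one inductive system of von Neumann algebras. We also solve the complementary problem, in which the inductive system is fixed and $\mu$ and $\cl T$ vary (Theorem \ref{th_split}).

The closest earlier results that we know of are the following. Building on work of Kirchberg, Kranz and Siebenand \cite{KS} describe a C*-algebraic tensor product that is injective in one variable and exact in the \emph{other}. Our argument shows that only the minimal tensor product can have both properties in the \emph{same} variable (Remark \ref{r_cstar}). This is in contrast with operator spaces, where the Haagerup tensor product is both injective and projective. For $\mu=\max$, Theorem \ref{th_main} reduces to the equivalence of quasi-nuclearity and nuclearity, which is classical for C*-algebras and is due to Kavruk \cite{Kav} for operator systems.

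The proof rests on an iteration. A completely positive map on $\cl M\mutp\cl T$, where $\cl M$ is a von Neumann algebra, can be extended to $\cl B(H)\mutp\cl T$ by injectivity, but the extension need not be normal in the first variable. Commutation with inductive limits restores normality, at the cost of replacing $\cl B(H)$ by an algebra that need not be injective. Alternating the two steps produces an increasing sequence of von Neumann algebras, and we show that it generates an injective one. Here we use the generalised conditional expectations of Accardi and Cecchini \cite{AC} and their martingale convergence, due to Hiai and Tsukada \cite{HT}.

In Section \ref{s_prel} we collect background material and observe that the commuting and the enveloping right tensor products commute with all inductive limits. Section \ref{s_vn} contains the von Neumann algebraic part of the argument. The main theorem is proved in Section \ref{s_main}, where we also settle the case of the enveloping left tensor product. In Section \ref{s_exact} we characterise the inductive systems for which (\ref{eq_beta}) is an isomorphism for all injective $\mu$ and all $\cl T$. We show that they include all systems of exact operator systems, and deduce that exactness, C*-nuclearity and nuclearity pass to arbitrary inductive limits.

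\section{Preliminaries}\label{s_prel}

We first fix notation and state the known results that we use. Operator systems are not assumed to be complete. All C*-algebras, C*-subalgebras and *-homomorphisms are unital. We abbreviate ``unital completely positive'' to \emph{ucp}, and an \emph{embedding} is a unital complete order embedding. A linear map and its matrix amplifications are denoted by the same letter, and $1$ stands for the order unit at every matrix level. A ucp map $\theta$ is an embedding as soon as every hermitian matrix $x$ with $\theta(x)\geq0$ is positive.

\subsection{Operator system tensor products}

An \emph{operator system structure} $\mu$ on the algebraic tensor product $\cl S\odot\cl T$ is a family of cones turning it into an operator system $\cl S\mutp\cl T$ with unit $1\otimes1$, such that
\[
M_n(\cl S\mtp\cl T)^+\subseteq M_n(\cl S\mutp\cl T)^+\subseteq M_n(\cl S\mitp\cl T)^+,\qquad n\in\bb N.
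\]
The first inclusion means that $P\otimes Q\geq0$ for all positive matrices $P$ over $\cl S$ and $Q$ over $\cl T$. Each hermitian element of $M_n(\cl S\odot\cl T)$ is a sum of tensors $x\otimes t$ with $x\in\cl S$ and $t\in M_n(\cl T)$ hermitian. For these,
\begin{equation}\label{eq_cross}
\pm\, x\otimes t\leq\|x\|\|t\|1,
\end{equation}
as one sees for contractions by expanding $(1+x)\otimes(1\mp t)+(1-x)\otimes(1\pm t)$.

A \emph{tensor product} assigns an operator system structure to every pair $(\cl S,\cl T)$. It is \emph{functorial} if tensor products of ucp maps are ucp, and \emph{injective} if tensor products of embeddings are embeddings. Write $C^*_u(\cl T)$ for the universal C*-algebra and $I(\cl T)$ for the injective envelope of $\cl T$. The commuting, enveloping right, enveloping left and enveloping tensor products arise from the inclusions
\begin{equation}\label{eq_incl}
\begin{aligned}
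\cl S\ctp\cl T&\subseteq\cl S\mtp C^*_u(\cl T), &\qquad \cl S\ertp\cl T&\subseteq\cl S\mtp I(\cl T),\\
\cl S\eltp\cl T&\subseteq I(\cl S)\mtp\cl T, & \cl S\etp\cl T&\subseteq I(\cl S)\mtp I(\cl T).
\end{aligned}
\end{equation}
The following facts are in \cite{KPTT1} and \cite[Lemma 2.5]{KPTT2}. All six tensor products are functorial, $\min$ and e are injective, and el preserves embeddings in the first variable. The flip preserves $\min$, c and $\max$, and interchanges el and er. If one factor is a C*-algebra then ${\rm c}=\max$. If both are, then $\min$ and $\max$ are induced by the corresponding C*-tensor products.

The next theorem may be taken as the definition of exactness and of the operator system local lifting property (OSLLP). For C*-algebras, these are the usual exactness and local lifting property.

\begin{theorem}[{\cite[Sections 5 and 8]{KPTT2}}]\label{th_kptt}
An operator system $\cl T$ is exact if and only if $\cl S\mitp\cl T=\cl S\ertp\cl T$ for every $\cl S$. It has the OSLLP if and only if $\cl S\mitp\cl T=\cl S\eltp\cl T$ for every $\cl S$.
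\end{theorem}

One calls $\cl T$ \emph{C*-nuclear} (resp.\ \emph{nuclear}) if $\cl S\mitp\cl T$ equals $\cl S\ctp\cl T$ (resp.\ $\cl S\mtp\cl T$) for every $\cl S$. Both properties imply exactness and the OSLLP.

Besides Arveson's extension theorem, we need three classical results. They are, in order, \cite[Theorem 1.4.2]{Arv}, Kirchberg's theorem \cite{Kir94}, and the semidiscreteness of injective von Neumann algebras (\cite{Con,EL}; see \cite[Sections 3.8 and 9.3]{BO}).

\begin{theorem}\label{th_classical}
\begin{enumerate}[\rm(i)]
\item Let $\cl A$ be a C*-algebra, $\varphi:\cl A\to\cl B(L)$ be ucp, and $\varphi=V^*\pi(\cdot)V$ be its minimal Stinespring dilation. If $\psi$ and $\varphi-\psi$ are completely positive, then $\psi=V^*\pi(\cdot)yV$ for a unique $y\in\pi(\cl A)'$.
\item $C^*(\bb F)\mitp\cl B(K)=C^*(\bb F)\mtp\cl B(K)$ for every free group $\bb F$ and every Hilbert space $K$.
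\item If $\cl N\subseteq\cl B(H)$ is an injective von Neumann algebra, then $x\otimes y\mapsto xy$ is completely positive on $\cl N\mitp\cl N'$.
\end{enumerate}
\end{theorem}

\subsection{Inductive limits}

An \emph{inductive system} $(\cl S_k,\phi_k)$ is a sequence of operator systems and ucp maps $\phi_k:\cl S_k\to\cl S_{k+1}$. We write $\cl S_\infty=\varinjlim\cl S_k$, and $\phi_{k,m}:\cl S_k\to\cl S_m$, $k\leq m\leq\infty$, for the canonical maps. For $x\in M_n(\cl S_k)$ and $w\in M_n(\cl S_k\odot\cl T)$, set
\[
x_m=\phi_{k,m}(x),\qquad w_m=(\phi_{k,m}\otimes\id)(w).
\]
By \cite[Remarks 3.11 and 4.12]{MT}, every hermitian matrix over $\cl S_\infty$ has the form $x_\infty$ with $x$ hermitian, and for such $x$,
\begin{equation}\label{eq_pos}
x_\infty\geq0\iff\text{for each }\eps>0\text{ there is }m<\infty\text{ with }x_m+\eps1\geq0.
\end{equation}
In particular, $\|x_\infty\|=\lim_m\|x_m\|$.

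\begin{lemma}\label{l_emb}
Let $(\cl S_k,\phi_k)$ and $(\cl R_k,\psi_k)$ be inductive systems and $\theta_k:\cl S_k\to\cl R_k$ be embeddings with $\theta_{k+1}\circ\phi_k=\psi_k\circ\theta_k$. Then the induced ucp map $\theta:\cl S_\infty\to\cl R_\infty$ is an embedding.
\end{lemma}

\begin{proof}
Let $x\in M_n(\cl S_k)$ be hermitian with $\theta(x_\infty)\geq0$, and let $\eps>0$. By (\ref{eq_pos}), $\theta_m(x_m+\eps1)\geq0$ for some $m$, so $x_m+\eps1\geq0$. Hence $x_\infty\geq0$.
\end{proof}

\subsection{Tensor functors}

It will be important to keep the second factor fixed and to require nothing in that variable.

\begin{definition}
Let $\cl T$ be an operator system. A \emph{tensor functor} $\mu$ \emph{over} $\cl T$ assigns to each operator system $\cl S$ an operator system structure $\cl S\mutp\cl T$, in such a way that $\phi\otimes\id$ is ucp whenever $\phi$ is. We say that $\mu$
\begin{enumerate}[\rm(i)]
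\item is \emph{injective} if $\phi\otimes\id$ is an embedding whenever $\phi$ is;
\item \emph{commutes with} $(\cl S_k,\phi_k)$ if the ucp map (\ref{eq_beta}) induced by the maps $\phi_{k,\infty}\otimes\id$ is a complete order isomorphism;
\item is \emph{continuous} if it commutes with every inductive system.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l_crit}
A tensor functor $\mu$ over $\cl T$ commutes with $(\cl S_k,\phi_k)$ if and only if the following holds. Whenever $w\in M_n(\cl S_k\odot\cl T)$ is hermitian, $w_\infty\in M_n(\cl S_\infty\mutp\cl T)^+$ and $\eps>0$, there is $m<\infty$ with $w_m+\eps1\in M_n(\cl S_m\mutp\cl T)^+$.
\end{lemma}

\begin{proof}
The map $\beta$ is surjective and sends the class of $w$ to $w_\infty$. Apply (\ref{eq_pos}) to the system $(\cl S_k\mutp\cl T,\phi_k\otimes\id)$.
\end{proof}

The next observation removes both embedding hypotheses from \cite[Theorem 4.39]{MT}.

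\begin{proposition}\label{p_cont}
The tensor functors $\max$, {\rm c} and {\rm er} are continuous over every operator system $\cl T$.
\end{proposition}

\begin{proof}
For $\max$ this is \cite[Theorem 4.35]{MT}. Thus the condition of Lemma \ref{l_crit} holds for $\max$ over $C^*_u(\cl T)$ and over $I(\cl T)$. By (\ref{eq_incl}), it holds for c and er over $\cl T$.
\end{proof}

\section{Increasing sequences of von Neumann algebras}\label{s_vn}

It is well known that an increasing sequence of injective von Neumann algebras generates an injective one. In this section we show that it is enough for the inclusions to factor through $\cl B(H)$. The first lemma is due to Accardi and Cecchini \cite{AC} (the construction) and to Hiai and Tsukada \cite{HT} (the convergence); we include a proof for completeness.

\begin{lemma}\label{l_mart}
Let $\cl P$ be a von Neumann algebra with a faithful normal state, generated by von Neumann subalgebras $\cl P_1\subseteq\cl P_2\subseteq\cdots$. Then there are ucp maps $E_k:\cl P\to\cl P_k$ such that $E_k(x)\to x$ in the weak* topology for every $x\in\cl P$.
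\end{lemma}

\begin{proof}
Represent $\cl P$ on a Hilbert space $H$ with a cyclic and separating vector $\xi$. Let $e_k$ be the projection onto $H_k=\overline{\cl P_k\xi}$; restriction to $H_k$ is faithful on $\cl P_k$. Let $S=J\Delta^{1/2}$ and $S_k=J_k\Delta_k^{1/2}$ be the Tomita operators of $(\cl P,\xi)$ on $H$ and of $(\cl P_k,\xi)$ on $H_k$. Set
\[
r=(1+\Delta)^{-1},\qquad r_k=(1+\Delta_k)^{-1}e_k,\qquad h(s)=\sqrt{s(1-s)}.
\]
The graphs of the $S_k$ are increasing closed real subspaces of $H\oplus H$. Their union is dense in the graph of $S$, because $\bigcup_k\cl P_k$ is strong* dense in $\cl P$. Hence the corresponding real orthogonal projections converge strongly. The projection of $(\eta,0)$ onto the graph of $S_k$ is
\[
(r_k\eta,\,S_kr_k\eta)=(r_k\eta,\,J_ke_kh(r_k)\eta),
\]
and similarly for $S$. Thus $r_k\to r$ and $J_ke_kh(r_k)\to Jh(r)$ strongly. Since $h(r_k)\to h(r)$ strongly and $h(r)$ has dense range, $J_ke_k\to J$ strongly.

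For $x\in\cl P$, the operator $e_kJxJ|_{H_k}$ commutes with $\cl P_k|_{H_k}$. By Tomita's theorem, there is a unique $E_k(x)\in\cl P_k$ with
\[
E_k(x)|_{H_k}=J_ke_kJxJJ_k.
\]
The right hand side is the compression of $x$ by the linear isometry $JJ_k:H_k\to H$, so $E_k$ is ucp. Finally, $E_k(x)\xi=J_ke_kJx\xi\to x\xi$. As the sequence $(E_k(x))$ is bounded and $\xi$ is cyclic for $\cl P'$, we have $E_k(x)\to x$ strongly.
\end{proof}

We will use twice the fact that a normal surjective *-homomorphism $\cl Q\to\cl P$ between von Neumann algebras has a ucp right inverse. Indeed, it restricts to an isomorphism $\kappa:\cl Qp\to\cl P$ for some central projection $p$, and one can take $y\mapsto\kappa^{-1}(y)+\omega(y)(1-p)$, where $\omega$ is a state.

\begin{proposition}\label{p_inj}
Let $\cl N_1\subseteq\cl N_2\subseteq\cdots$ be von Neumann algebras on a Hilbert space $H$, and let $\cl N=(\bigcup_k\cl N_k)''$. Suppose that, for each $k$, there is a ucp map $\Theta_k:\cl B(H)\to\cl N$ that fixes $\cl N_k$ pointwise. Then $\cl N$ is injective.
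\end{proposition}

\begin{proof}
Fix a finite subset $F$ of the unit ball of $\cl N$, a finite set $\Xi\subseteq H$ and $\eps>0$. It suffices to find a ucp map $\Theta:\cl B(H)\to\cl N$ with
\begin{equation}\label{eq_theta}
|\langle(\Theta(x)-x)\xi,\eta\rangle|<\eps,\qquad x\in F,\ \xi,\eta\in\Xi,
\end{equation}
since a point-weak* cluster point of the resulting net is a ucp projection onto $\cl N$.

We first pass to a separable subspace. Let $L_1$ be a non-zero separable closed subspace containing $\Xi$. Given a separable closed subspace $L_j$, use Kaplansky's density theorem to choose, for each $x\in F$, a sequence of contractions in $\bigcup_k\cl N_k$ that converges to $x$ pointwise on $L_j$. Let $D_j$ be the countable set of all operators chosen so far, and let $L_{j+1}$ be the closed span of $C^*(1,D_j)L_j$. Put $D=\bigcup_jD_j$ and $H_0=\overline{\bigcup_jL_j}$. Then $H_0$ is separable and reduces $D$.

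Let $\cl Q_k\subseteq\cl N_k$ be the von Neumann algebra generated by $D\cap\cl N_k$, let $\cl P_k=\cl Q_k|_{H_0}$, and let $\cl P=(\bigcup_k\cl P_k)''\subseteq\cl B(H_0)$. By construction, each $x\in F$ leaves $H_0$ invariant and $x|_{H_0}\in\cl P$. Since $H_0$ is separable, Lemma \ref{l_mart} provides maps $E_k:\cl P\to\cl P_k$.

Let $\sigma_k:\cl P_k\to\cl Q_k$ be a ucp right inverse of the restriction map, and extend $\sigma_k\circ E_k$ to a ucp map $\Gamma_k:\cl B(H_0)\to\cl B(H)$. Writing $e$ for the projection onto $H_0$, set
\[
\Theta(y)=\Theta_k\big(\Gamma_k(ey|_{H_0})\big),\qquad y\in\cl B(H).
\]
If $x\in F$ then $\Theta(x)=\sigma_k(E_k(x|_{H_0}))$, because $\Theta_k$ fixes $\cl Q_k$. Thus $\Theta(x)|_{H_0}=E_k(x|_{H_0})$, and (\ref{eq_theta}) holds when $k$ is large.
\end{proof}

\section{Inductive limits and injective tensor products}\label{s_main}

Throughout this section, $\cl T$ is a fixed operator system. We first show that a continuous injective tensor functor respects quotients of C*-algebras. We then prove that preserving both C*-subalgebras and C*-quotients forces it to be the minimal tensor product, and derive the main theorem.

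\subsection{Quotients as inductive limits}

Suppose that an operator system structure $\cl A\mutp\cl T$ is given for every C*-algebra $\cl A$. We consider two conditions.
\begin{enumerate}
\item[(I)] If $j$ is an injective *-homomorphism, then $j\otimes\id$ is an embedding.
\item[(Q)] If $q:\cl A\to\cl C$ is a surjective *-homomorphism, then $q\otimes\id$ is completely positive, and $u+\eps1$ has a preimage in $M_n(\cl A\mutp\cl T)^+$ for all $u\in M_n(\cl C\mutp\cl T)^+$ and $\eps>0$.
\end{enumerate}
Under (Q), a linear map $f:\cl C\mutp\cl T\to\cl B(L)$ is completely positive whenever $f\circ(q\otimes\id)$ is.

\begin{proposition}\label{p_quot}
Every continuous injective tensor functor over $\cl T$ satisfies {\rm(Q)}.
\end{proposition}

\begin{proof}
Let $q$, $u$ and $\eps$ be as in (Q), and let $w\in M_n(\cl A\odot\cl T)$ be a hermitian preimage of $u$. By injectivity, we may replace $\cl A$ with a separable C*-subalgebra $\cl A_0$ such that $w\in M_n(\cl A_0\odot\cl T)$, and $\cl C$ with $q(\cl A_0)$. The ideal $\cl I=\ker q$ then has an approximate unit $(e_k)$ of positive contractions with $e_{k+1}e_k=e_k$. Fix a state $\omega$ on $\cl A$ that vanishes on $\cl I$, and define ucp maps $\phi_k:\cl A\to\cl A$ by
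\[
\phi_k(a)=(1-e_k)^{1/2}a(1-e_k)^{1/2}+\omega(a)e_k.
\]
We have $q\circ\phi_k=q$ and $\phi_{k+1}\circ\phi_k=\phi_{k+1}$, so that $\phi_{k,m}=\phi_{m-1}$ for $k<m<\infty$. Moreover, $\|\phi_k(a)\|\to0$ for $a\in\cl I$.

Let $\cl A_\infty$ be the limit of the system $(\cl A,\phi_k)$, and $\theta:\cl A_\infty\to\cl C$ be the surjective ucp map with $\theta\circ\phi_{k,\infty}=q$. If $x\in M_p(\cl A)$ is hermitian and $q(x)\geq0$, then the negative part $x_-$ lies in $M_p(\cl I)$. Hence $\phi_m(x)\geq-\|\phi_m(x_-)\|1$ and $\|\phi_m(x_-)\|\to0$. By (\ref{eq_pos}), $\phi_{k,\infty}(x)\geq0$ for each $k$. Thus $\theta$ is a complete order isomorphism.

View $w$ as an element at the first stage. Then $w_\infty=(\theta^{-1}\otimes\id)(u)\geq0$. By Lemma \ref{l_crit}, $w_m+\eps1\geq0$ for some $m$, and this element is a preimage of $u+\eps1$.
\end{proof}

\subsection{A rigidity theorem}

In this subsection we assume only (I) and (Q), and fix a Hilbert space $L$. Let $\cl A$ be a C*-algebra and $f:\cl A\mutp\cl T\to\cl B(L)$ be ucp. The map $f(\cdot\otimes t)$ is completely positive for $t\geq0$, and hence bounded for all $t\in\cl T$. If $\cl A$ is a von Neumann algebra and all these maps are weak* continuous, we call $f$ \emph{normal}. In general, we let
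\[
\bar f:\cl A^{**}\odot\cl T\to\cl B(L)
\]
be the linear map for which $\bar f(\cdot\otimes t)$ is the weak* continuous extension of $f(\cdot\otimes t)$. The proof of the next lemma uses a device familiar from the theory of local reflexivity \cite{EH}.

\begin{lemma}\label{l_bidual}
The map $\bar f$ is a normal ucp map on $\cl A^{**}\mutp\cl T$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the directed set of strong* neighbourhoods of $0$ in $\cl A^{**}$. Let $\cl C\subseteq\ell^\infty(\Lambda,\cl A)$ be the C*-algebra of bounded nets that converge in the strong* topology of $\cl A^{**}$. The limit map $q:\cl C\to\cl A^{**}$ is a *-homomorphism, and it is surjective by Kaplansky's density theorem. The coordinate maps $q_\lambda:\cl C\to\cl A$ are surjective *-homomorphisms as well. The map $\bar f\circ(q\otimes\id)$ is the point-weak* limit of the ucp maps $f\circ(q_\lambda\otimes\id)$, so it is completely positive. By (Q), so is $\bar f$.
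\end{proof}

\begin{lemma}\label{l_step}
Let $\cl M\subseteq\cl B(H)$ be a von Neumann algebra and $f:\cl M\mutp\cl T\to\cl B(L)$ be a normal ucp map. There exist a von Neumann algebra $\cl M_1$, a normal ucp map $f_1:\cl M_1\mutp\cl T\to\cl B(L)$ and a ucp map $\Phi:\cl B(H)\to\cl M_1$ such that $\Phi|_{\cl M}$ is a normal injective *-homomorphism and
\[
f_1(\Phi(x)\otimes t)=f(x\otimes t),\qquad x\in\cl M,\ t\in\cl T.
\]
\end{lemma}

\begin{proof}
Write $\cl B=\cl B(H)$. By (I) and Arveson's extension theorem, $f$ extends to a ucp map $g$ on $\cl B\mutp\cl T$. By Lemma \ref{l_bidual}, $\bar g$ is a normal ucp map on $\cl B^{**}\mutp\cl T$.

View $\cl M^{**}$ as a von Neumann subalgebra of $\cl B^{**}$. Let $z$ be the central projection of $\cl M^{**}$ for which $\cl M^{**}(1-z)$ is the annihilator of the predual $\cl M_*$. Then $x\mapsto xz$ is a normal *-isomorphism of $\cl M$ onto $\cl M^{**}z$. Since $f$ is normal, $\bar g$ vanishes on $\cl M^{**}(1-z)\odot\cl T$. In particular,
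\begin{equation}\label{eq_z}
\bar g((1-z)\otimes t)=0,\qquad \bar g(xz\otimes t)=f(x\otimes t),\qquad x\in\cl M,\ t\in\cl T.
\end{equation}
Let $\cl M_1=z\cl B^{**}z$, let $\Phi(b)=zbz$, and let $f_1$ be the restriction of $\bar g$ to $\cl M_1\odot\cl T$. In view of (\ref{eq_z}), it remains to check that $f_1$ is completely positive on $\cl M_1\mutp\cl T$.

Consider the C*-subalgebra $\cl D=\cl M_1+\bb C(1-z)$ of $\cl B^{**}$ and the surjective *-homomorphism $q:\cl D\to\cl M_1$ given by $q(d)=dz$. By (\ref{eq_z}), $f_1\circ(q\otimes\id)$ is the restriction of $\bar g$ to $\cl D\odot\cl T$. It is completely positive on $\cl D\mutp\cl T$ by (I), and so $f_1$ is completely positive by (Q).
\end{proof}

\begin{theorem}\label{th_rigid}
If {\rm(I)} and {\rm(Q)} hold, then $\cl A\mutp\cl T=\cl A\mitp\cl T$ for every C*-algebra $\cl A$, and $\cl T$ is exact.
\end{theorem}

\begin{proof}
Let $f:\cl A\mutp\cl T\to\cl B(L)$ be an embedding. For the first claim, it suffices to show that $f$ is completely positive on $\cl A\mitp\cl T$.

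Set $\cl M_0=\cl A^{**}$ and $f_0=\bar f$, and apply Lemma \ref{l_step} repeatedly. We obtain von Neumann algebras $\cl M_k\subseteq\cl B(H_k)$, normal ucp maps $f_k$ on $\cl M_k\mutp\cl T$, and ucp maps $\Phi_k:\cl B(H_k)\to\cl M_{k+1}$. Identify $\cl M_k$ with the von Neumann subalgebra $\Phi_k(\cl M_k)$ of $\cl M_{k+1}$, so that $f_{k+1}$ extends $f_k$. Let $\cl C$ be the C*-algebra obtained by completing $\bigcup_k\cl M_k$.

If $0\leq t\leq1$, the maps $f_k(\cdot\otimes t)$ are completely positive contractions. Hence the $f_k$ extend to a linear map $F:\cl C\odot\cl T\to\cl B(L)$ such that $F(\cdot\otimes t)$ is completely positive for every $t\geq0$. Let $F(\cdot\otimes1)=V^*\pi(\cdot)V$ be the minimal Stinespring dilation, where $\pi:\cl C\to\cl B(H)$, and put $\cl N=\pi(\cl C)''$.

\smallskip
\emph{The algebra $\cl N$ is injective.} For $a,b\in\cl M_l$, $l\geq k$, and $\xi,\eta\in L$, the functional
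\[
x\mapsto\langle\pi(x)\pi(a)V\xi,\pi(b)V\eta\rangle=\langle f_l(b^*xa\otimes1)\xi,\eta\rangle
\]
is normal on $\cl M_k$. The vectors $\pi(a)V\xi$ with $a\in\bigcup_l\cl M_l$ span a dense subspace of $H$. Thus $\pi|_{\cl M_k}$ is normal, and the algebras $\cl N_k=\pi(\cl M_k)$ form an increasing sequence of von Neumann algebras generating $\cl N$. Take a ucp right inverse $\cl N_k\to\cl M_k$ of $\pi|_{\cl M_k}$, and extend it to a ucp map $\sigma_k:\cl B(H)\to\cl B(H_k)$. Then
\[
\pi\circ\Phi_k\circ\sigma_k:\cl B(H)\to\cl N
\]
is ucp and fixes $\cl N_k$ pointwise. By Proposition \ref{p_inj}, $\cl N$ is injective.

\smallskip
\emph{The map $f$ factors through $\cl N\mitp\cl N'$.} If $0\leq t\leq1$, Theorem \ref{th_classical}(i) applies to $\psi=F(\cdot\otimes t)$. Taking linear combinations, we find for each $t\in\cl T$ an operator $\rho(t)\in\cl N'$ with
\begin{equation}\label{eq_rho}
F(a\otimes t)=V^*\pi(a)\rho(t)V,\qquad a\in\cl C.
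\end{equation}
By minimality of the dilation, $\rho(t)$ is unique; hence $\rho$ is linear and unital. Let $(t_{ij})\in M_n(\cl T)^+$, and let $\eta_i=\sum_r\pi(a_{ir})V\xi_{ir}$ be finite sums with all $a_{ir}$ in some $\cl M_k$. Then
\[
\sum_{i,j}\langle\rho(t_{ij})\eta_j,\eta_i\rangle=\sum_{i,r,j,s}\langle f_k(a_{ir}^*a_{js}\otimes t_{ij})\xi_{js},\xi_{ir}\rangle\geq0,
\]
because $(a_{ir}^*a_{js}\otimes t_{ij})_{(i,r),(j,s)}$ is a principal submatrix of the tensor product of the positive matrices $(a_{ir}^*a_{js})$ and $(t_{ij})$. So $\rho$ is ucp, and $\pi\otimes\rho:\cl A\mitp\cl T\to\cl N\mitp\cl N'$ is ucp. By (\ref{eq_rho}) and Theorem \ref{th_classical}(iii), $f$ is completely positive on $\cl A\mitp\cl T$. This proves the first claim.

\smallskip
\emph{The operator system $\cl T$ is exact.} Assume $\cl T\subseteq\cl B(K)$. Let $\cl S$ be an operator system, $u\in M_n(\cl S\mitp\cl T)^+$ and $\eps>0$. Choose a free group $\bb F$ and a surjective *-homomorphism $C^*(\bb F)\to C^*_u(\cl S)$. By the first claim and (Q), $u+\eps1$ has a positive preimage over $C^*(\bb F)\mitp\cl T$. By Theorem \ref{th_classical}(ii), this preimage is positive over $C^*(\bb F)\mtp\cl B(K)$. Hence $u+\eps1$ is positive over $C^*_u(\cl S)\mtp\cl B(K)$, that is, over $\cl S\ctp\cl B(K)=\cl S\mtp\cl B(K)$. Applying a ucp map $\cl B(K)\to I(\cl T)$ that fixes $\cl T$, and letting $\eps\to0$, we obtain $u\in M_n(\cl S\ertp\cl T)^+$. By Theorem \ref{th_kptt}, $\cl T$ is exact.
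\end{proof}

\begin{remark}\label{r_cstar}
Only *-homomorphisms appear in (I) and (Q), so the theorem applies to the partial tensor-product functors of \cite{KS}. Let $\cl B$ be a unital C*-algebra, and let $\cl A\mapsto\cl A\otimes_\alpha\cl B$ be a choice of C*-completions that is functorial for *-homomorphisms. Suppose that it preserves injectivity of *-homomorphisms, and that the kernel of $\cl A\otimes_\alpha\cl B\to(\cl A/\cl I)\otimes_\alpha\cl B$ is always the closure of $\cl I\odot\cl B$. Then (I) holds. A hermitian algebraic preimage of a positive element becomes positive after adding a hermitian element of the kernel. Approximating the latter within $\eps$ by a hermitian algebraic tensor gives (Q). Thus $\alpha$ is the minimal C*-norm and $\cl B$ is exact.
\end{remark}

\subsection{The intertwining theorem}

Let $\cl B_k=\prod_{l\geq k}\cl B(\ell^2)$, and let $\pi_k:\cl B_k\to\cl B_{k+1}$ be the *-homomorphism that deletes the first coordinate.

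\begin{theorem}\label{th_main}
Let $\cl T$ be an operator system and $\mu$ be an injective tensor functor over $\cl T$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\mu$ commutes with every inductive system;
\item $\mu$ commutes with the inductive system $(\cl B_k,\pi_k)$;
\item $\mu$ satisfies {\rm(Q)};
\item $\cl T$ is exact and $\cl S\mutp\cl T=\cl S\mitp\cl T$ for every operator system $\cl S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii) is Proposition \ref{p_quot}.

(iii)$\Rightarrow$(iv) By Theorem \ref{th_rigid}, $\cl T$ is exact and the equality holds when $\cl S$ is a C*-algebra. It holds in general because $\mu$ and $\min$ are injective.

(iv)$\Rightarrow$(i) By Theorem \ref{th_kptt}, $\mu$ coincides with er over $\cl T$. Apply Proposition \ref{p_cont}.

(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(i) Let $(\cl S_k,\phi_k)$ be an inductive system, and let $w$ and $\eps$ be as in Lemma \ref{l_crit}. After discarding initial terms, we may assume that $w\in M_n(\cl E_1\odot\cl T)$ for a finite dimensional operator subsystem $\cl E_1\subseteq\cl S_1$. The subsystems $\cl E_m=\phi_{1,m}(\cl E_1)$ form an inductive system. Its limit $\cl E_\infty$ embeds in $\cl S_\infty$ by Lemma \ref{l_emb}, so $w_\infty$ is positive over $\cl E_\infty\mutp\cl T$.

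Choose embeddings $j_l:\cl E_l\to\cl B(\ell^2)$, and define embeddings
\[
\theta_m:\cl E_m\to\cl B_m,\qquad \theta_m(x)=\big(j_l(\phi_{m,l}(x))\big)_{l\geq m}.
\]
They intertwine the connecting maps, and so induce a ucp map $\cl E_\infty\to\cl B_\infty$. Hence the image of $(\theta_1\otimes\id)(w)$ over $\cl B_\infty\mutp\cl T$ is positive. By (ii) and Lemma \ref{l_crit}, $(\theta_m\otimes\id)(w_m+\eps1)\geq0$ for some $m$. By injectivity, $w_m+\eps1$ is positive over $\cl E_m\mutp\cl T$, and therefore over $\cl S_m\mutp\cl T$.
\end{proof}

We can now say precisely when the hypothesis on the connecting maps in \cite[Theorem 4.33]{MT} may be dropped.

\begin{corollary}\label{c_inj}
Let $\mu$ be an injective functorial operator system tensor product, such as $\min$ or {\rm e}, and let $\cl T$ be an operator system. The map (\ref{eq_beta}) is a complete order isomorphism for every inductive system if and only if $\cl T$ is exact.
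\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{th_main}. Suppose that $\cl T$ is exact. A positive matrix over $\cl S\mitp\cl T$ is then positive over $\cl S\mtp I(\cl T)$, and hence over $\cl S\mutp I(\cl T)$. By injectivity in the second variable, it is positive over $\cl S\mutp\cl T$. Thus condition (iv) of Theorem \ref{th_main} holds.
\end{proof}

In particular, no injective functorial tensor product commutes with all inductive limits. By Scherer's example of a non-exact operator system \cite{Sch}, the failure already occurs with $\dim\cl T=3$. Of the six tensor products in Section \ref{s_prel}, only el remains to be considered.

\begin{corollary}\label{c_el}
The tensor functor {\rm el} is continuous over $\cl T$ if and only if $\cl T$ is exact and has the OSLLP.
\end{corollary}

\begin{proof}
This tensor functor is injective. Combine Theorems \ref{th_main} and \ref{th_kptt}.
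\end{proof}

\begin{remark}
It is shown in the recent preprints \cite{Roy} and \cite{LLP} that an exact C*-algebra with the local lifting property is nuclear. Combined with Corollary \ref{c_el}, this says that el is continuous over a C*-algebra $\cl T$ precisely when $\cl T$ is nuclear. We have not been able to decide whether every exact operator system with the OSLLP is C*-nuclear.
\end{remark}

Theorem \ref{th_main} also has consequences that do not mention inductive limits. The case $(\mu,\nu)=({\rm el},\max)$ below is Kavruk's theorem \cite{Kav}.

\begin{corollary}
Let $\mu\in\{{\rm e},{\rm el}\}$ and $\nu\in\{{\rm er},{\rm c},\max\}$. If $\cl S\mutp\cl T=\cl S\otimes_\nu\cl T$ for every $\cl S$, then both sides equal $\cl S\mitp\cl T$. In particular,
\begin{enumerate}[\rm(i)]
\item $\cl T$ is exact if and only if $\cl S\etp\cl T=\cl S\ertp\cl T$ for every $\cl S$;
\item $\cl T$ is C*-nuclear if and only if $\cl S\eltp\cl T=\cl S\ctp\cl T$ for every $\cl S$.
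\end{enumerate}
\end{corollary}

\begin{proof}
The common tensor functor is injective, and it is continuous by Proposition \ref{p_cont}. By Theorem \ref{th_main}, it is the minimal one. The forward implications in (i) and (ii) hold because e lies between $\min$ and er, and el lies between $\min$ and c.
\end{proof}

\section{Inductive limits of exact operator systems}\label{s_exact}

We now fix the inductive system and let $\mu$ and $\cl T$ vary. We identify the weakest assumption on the connecting maps under which the intertwining theorem holds. We then use Theorem \ref{th_main} to show that it is automatic for systems of exact operator systems.

\subsection{Locally split inductive systems}

\begin{definition}
An inductive system $(\cl S_k,\phi_k)$ is \emph{locally split} if, for every finite dimensional operator subsystem $\cl E\subseteq\cl S_\infty$ and every $\delta>0$, there are $m\in\bb N$ and a ucp map $\sigma:\cl E\to\cl S_m$ such that
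\[
\|\phi_{m,\infty}(\sigma(y))-y\|\leq\delta\|y\|,\qquad y\in\cl E.
\]
\end{definition}

If the connecting maps are embeddings, then so are the $\phi_{m,\infty}$, and one can take $\sigma=\phi_{m,\infty}^{-1}|_{\cl E}$ for large $m$. The next theorem therefore contains \cite[Theorem 4.33]{MT}. It is modelled on the lifting theorem of Effros and Haagerup \cite{EH}.

\begin{theorem}\label{th_split}
For an inductive system $(\cl S_k,\phi_k)$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item every injective tensor functor, over any operator system, commutes with $(\cl S_k,\phi_k)$;
\item $\min$ commutes with $(\cl S_k,\phi_k)$ over every finite dimensional operator system;
\item $(\cl S_k,\phi_k)$ is locally split.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii) Let $\cl E\subseteq\cl S_\infty$ be a finite dimensional operator subsystem. Its matrix ordered dual $\cl E^d$ is an operator system whose unit is a faithful state $\omega$ on $\cl E$ \cite{CE}. For every $\cl S$, the cone $(\cl S\mitp\cl E^d)^+$ consists of the completely positive maps $\cl E\to\cl S$ \cite[Section 8]{KPTT2}. Choose $k$ and a unital *-preserving linear map $\sigma_0:\cl E\to\cl S_k$ such that $\phi_{k,\infty}\circ\sigma_0$ is the inclusion of $\cl E$. By Lemma \ref{l_crit}, for each $\eps>0$ there is $m$ such that the unital map
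\[
\sigma=(1+\eps)^{-1}\big(\phi_{k,m}\circ\sigma_0+\eps\,\omega(\cdot)1\big)
\]
is completely positive. Clearly, $\|\phi_{m,\infty}(\sigma(y))-y\|\leq2\eps\|y\|$ for $y\in\cl E$.

(iii)$\Rightarrow$(i) Let $\mu$ be an injective tensor functor over $\cl T$, and let $w$ and $\eps$ be as in Lemma \ref{l_crit}. Write $w=\sum_{i=1}^px^i\otimes t^i$, where $x^i\in\cl S_k$ and $t^i\in M_n(\cl T)$ are hermitian and $\sum_i\|t^i\|\leq1$. Let $\cl E$ be the span of $1,x^1_\infty,\dots,x^p_\infty$. By injectivity, $w_\infty$ is positive over $\cl E\mutp\cl T$.

Choose $m\geq k$ and a ucp map $\sigma:\cl E\to\cl S_m$ with $\|\phi_{m,\infty}(\sigma(x^i_\infty)-x^i_m)\|<\eps$ for all $i$. For large $l$, the ucp map $\tau=\phi_{m,l}\circ\sigma$ satisfies $\|\tau(x^i_\infty)-x^i_l\|<\eps$ for all $i$. By (\ref{eq_cross}),
\[
w_l+\eps1\geq(\tau\otimes\id)(w_\infty)\geq0
\]
over $\cl S_l\mutp\cl T$. Now apply Lemma \ref{l_crit}.
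\end{proof}

\subsection{Permanence properties}

The final result is obtained by applying Theorem \ref{th_main} to a tensor functor that is defined over one operator system only.

\begin{theorem}\label{th_exact}
Let $(\cl T_j,\psi_j)$ be an inductive system of exact operator systems, with arbitrary ucp connecting maps. Then the system is locally split and its limit $\cl T$ is exact. In particular, every injective tensor functor commutes with $(\cl T_j,\psi_j)$.
\end{theorem}

\begin{proof}
For every $\cl S$, the canonical ucp map $\varinjlim(\cl S\mitp\cl T_j)\to\cl S\mitp\cl T$ is a linear bijection \cite[Proposition 4.30]{MT}. Use it to transport the cones of the limit to $\cl S\odot\cl T$, and call the resulting operator system $\cl S\mutp\cl T$. Its cones are contained in the minimal ones.

Let $P$ be a positive matrix over $\cl S$, and let $Q$ be a hermitian matrix over $\cl T_j$ with $Q_\infty\geq0$. If $Q_l+\eps1\geq0$ then $P\otimes Q_l+\eps\|P\|1\geq0$. By (\ref{eq_pos}), $P\otimes Q_\infty$ is positive over $\cl S\mutp\cl T$. Thus $\mu$ is an operator system structure. It is clearly functorial in $\cl S$, and it is injective by Lemma \ref{l_emb}.

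We check that $\mu$ is continuous. Let $(\cl S_k,\phi_k)$ be an inductive system. For a hermitian matrix $w$ over $\cl S_k\odot\cl T_j$, write $w_{m,l}=(\phi_{k,m}\otimes\psi_{j,l})(w)$. Every hermitian matrix over $\cl S_k\odot\cl T$ has the form $w_{k,\infty}$. Suppose that $w_{\infty,\infty}$ is positive over $\cl S_\infty\mutp\cl T$, and let $\eps>0$. By the definition of $\mu$, there is $l<\infty$ such that $w_{\infty,l}+\eps1$ is positive over $\cl S_\infty\mitp\cl T_l$. Since $\cl T_l$ is exact, Corollary \ref{c_inj} gives $m<\infty$ such that $w_{m,l}+2\eps1$ is positive over $\cl S_m\mitp\cl T_l$. Hence $w_{m,\infty}+2\eps1$ is positive over $\cl S_m\mutp\cl T$, as required by Lemma \ref{l_crit}.

By Theorem \ref{th_main}, $\cl T$ is exact and
\begin{equation}\label{eq_minlim}
\varinjlim\,(\cl S\mitp\cl T_j)=\cl S\mitp\cl T
\end{equation}
for every $\cl S$. The remaining claims follow from the symmetry of $\min$ and Theorem \ref{th_split}.
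\end{proof}

\begin{corollary}\label{c_perm}
Each of the following properties passes to inductive limits with arbitrary ucp connecting maps: exactness together with the OSLLP; C*-nuclearity; nuclearity.
\end{corollary}

\begin{proof}
Let $\nu$ be el, c or $\max$, respectively. Suppose that each $\cl T_j$ has the property in question, and let $\cl T=\varinjlim\cl T_j$. The $\cl T_j$ are exact, so (\ref{eq_minlim}) holds. By Proposition \ref{p_cont} and the flip, $\nu$ commutes with inductive limits in the second variable. Therefore
\[
\cl S\mitp\cl T=\varinjlim\,(\cl S\mitp\cl T_j)=\varinjlim\,(\cl S\otimes_\nu\cl T_j)=\cl S\otimes_\nu\cl T
\]
for every $\cl S$, and $\cl T$ is exact by Theorem \ref{th_exact}.
\end{proof}

\begin{remark}
For connecting maps that are embeddings, permanence results of this type are in \cite{LK}. The nuclearity of inductive limits of matrix algebras is contained in \cite{CGLS}, which builds on an argument of Ding and Peterson. Applied to the system in the proof of Proposition \ref{p_quot}, Theorem \ref{th_exact} recovers Kirchberg's theorem \cite{Kir95} that quotients of separable exact C*-algebras are exact.
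\end{remark}

\end{document}
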